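\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\bctr}{\mathsf{bctr}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\modl}{\text{--}\mathsf{mod}}
\newcommand{\comodl}{\text{--}\mathsf{comod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cf}{cf}
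\DeclareMathOperator{\Br}{Bar}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Contraderived categories and complexes of projectives]
{Contraderived categories \\ and complexes of projective objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We compare Positselski's contraderived category with Becker's, that is,
with the homotopy category of complexes of projective objects.
 For modules over an arbitrary ring, the two are equivalent whenever
the continuum is smaller than~$\aleph_\omega$, and also whenever
$0^\sharp$ does not exist.
 For rings of cardinality less than~$\aleph_\omega$, no set-theoretic
assumption is needed.
 For locally presentable abelian categories with enough projective
objects, the question is independent of ZFC relative to large cardinals:
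given a strongly compact cardinal, the two constructions always agree
if and only if there is a proper class of measurable cardinals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{{}}
 An unbounded acyclic complex of projective modules need not be
contractible.
 So, if arbitrary complexes of projectives are to serve as resolutions,
quasi-isomorphism has to be replaced by a finer equivalence relation.
 The \emph{contraderived category} was introduced for this purpose by
Positselski~\cite{Psemi,Pkoszul}.
 It forms one side of the derived comodule-contramodule correspondence
and of the covariant Serre--Grothendieck duality.

 The introduction to~\cite{Pded} surveys this theory.
 It states that the contraderived category is the homotopy category of
projectives ``in well-behaved situations''~\cite[Section~1.2]{Pded}.
 The present paper investigates whether this qualification is necessary.

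\subsection{{}}
 Let $\sB$ be a locally presentable abelian category with enough
projective objects, such as a category of modules or contramodules.
 Denote by $\Hot(\sB)$ the homotopy category of unbounded complexes.
 Let $\Ac^\ctr(\sB)\subset\Hot(\sB)$ be the smallest strictly full
triangulated subcategory that is closed under products and contains
the total complexes of short exact sequences of complexes.
 Its objects are the \emph{Positselski-contraacyclic} complexes, and
$\sD^\ctr(\sB)=\Hot(\sB)/\Ac^\ctr(\sB)$ is the contraderived category.

 A second definition, due to Becker~\cite{Bec}, grew out of the work of
J\o rgensen and Neeman~\cite{Jor,Neem}.
 A complex is \emph{Becker-contraacyclic} if every morphism into it from
a complex of projective objects is homotopic to zero.
 Such complexes form a subcategory $\Ac^\bctr(\sB)\supset\Ac^\ctr(\sB)$.
 By~\cite[Section~7]{PS1}, the functor
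$\Hot(\sB_\proj)\rarrow\Hot(\sB)/\Ac^\bctr(\sB)$ is an equivalence.
 Thus the natural functor
\begin{equation} \label{comparison}
 \Hot(\sB_\proj)\rarrow\sD^\ctr(\sB)
\end{equation}
is an equivalence if and only if $\Ac^\ctr(\sB)=\Ac^\bctr(\sB)$.

\subsection{{}}
 Whether the two definitions agree is an open problem, even for modules
over a ring; see the introductions to~\cite{PS1,PS2}
and~\cite[Section~7]{Pksurv}.
 The general positive result known to us assumes that countable products
of projective modules have finite projective
dimension~\cite[Section~3.8]{Pkoszul}.
 This assumption already fails for the countable ring
$R=\mathbb F_2[x_1,x_2,\dotsc]/(x_1,x_2,\dotsc)^2$.
 Indeed, $R$ is not coherent, so $R^\omega$ is not flat, while all
$R$-modules of finite projective dimension are free.

 Our first result removes all assumptions on the ring, at the price of
a mild assumption on the universe of sets.

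\begin{thm} \label{main-rings}
 Let $R$ be an associative ring.
 The functor\/ $\Hot(R\modl_\proj)\rarrow\sD^\ctr(R\modl)$ is
a triangulated equivalence if at least one of the following holds: \par
\textup{(a)} $R$ has cardinality less than\/~$\aleph_\omega$; \par
\textup{(b)} $2^{\aleph_0}<\aleph_\omega$; \par
\textup{(c)} for every singular cardinal $\mu$ of countable cofinality,
the poset of countable subsets of~$\mu$ has a cofinal subset of
cardinality at most~$\mu^+$; \par
\textup{(d)} there is a proper class of measurable cardinals.
\end{thm}

 Condition~(b) follows from the continuum hypothesis, so \emph{no
counterexample for modules can be constructed in ZFC}.
 Condition~(c) holds if $0^\sharp$ does not exist, by Jensen's covering
theorem~\cite[Chapter~18]{Jech}.
 So even the consistency of a counterexample would require large
cardinals.
 We do not know whether the conclusion is provable for all rings in ZFC
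alone.

 Under (b) or~(c), we prove the same result for every $\sB$ with
an $\aleph_1$-presentable projective generator.
 This includes the $I$-contramodule $R$-modules of MGM duality and
the contramodules over topological rings with a countable base of
neighborhoods of zero~\cite{PR}.

\subsection{{}}
 In the full generality of~\cite{PS1}, the problem is undecidable.
 A cardinal $\kappa$ is \emph{$\omega_1$-strongly compact}~\cite{BM} if
every proper $\kappa$-complete filter extends to a countably complete
ultrafilter.
 Strongly compact cardinals have this property.

\begin{thm} \label{main-categories}
\textup{(a)} If there is a proper class of measurable cardinals,
then~\eqref{comparison} is an equivalence for every locally presentable
abelian category\/ $\sB$ with enough projective objects. \par
\textup{(b)} If there is an $\omega_1$-strongly compact cardinal, then
the converse to\/~\textup{(a)} is true. \par
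\textup{(c)} If the existence of a supercompact cardinal is consistent
with ZFC, then the conclusion of\/~\textup{(a)} is independent of ZFC.
\end{thm}

\subsection{{}}
 The proof of Theorem~\ref{main-rings}(b--c) has two steps.
 First we show, in ZFC, that every Becker-contraacyclic complex is
isomorphic in $\sD^\ctr(\sB)$ to a complex that is right orthogonal to
any prescribed \emph{set} of complexes.
 Then we show that one set is enough.
 Countable products of free objects may have infinite projective
dimension, but they have finite resolutions by summands of coproducts
of copies of a single object.
 The length of these resolutions is controlled by the combinatorics of
countable sets, independently of~$\sB$.

 The first step is a general theorem about triangulated categories.
 It also removes Vop\v enka's principle
from~\cite[Theorem~1.1(d)]{Pded}, where that principle enters through
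the results of~\cite{CGR}.

\subsection{{}}
 Several of our tools are borrowed.
 Ghosts and the associated towers are standard~\cite{Chr}, and
Theorem~\ref{approximation} is akin to the convergence of Bousfield's
transfinite localization towers~\cite{Bou}.
 Lemma~\ref{good-sequences} adapts Shelah's club guessing argument for
scales~\cite[Section~2]{AM} to covering matrices~\cite{SV}; related
families of countable sets appear in~\cite{KMS,BCL}.
 Complete ultraproducts of free modules and the \L o\'s theorem on
slender modules are classical~\cite[Chapters~II--III]{EM}.
 Our counterexample rests on a version of the latter theorem for all
the groups $\Ext^p$.
 For $p=0$, a closely related slender module is used in~\cite{Zha}.
 For other uses of large cardinals to annihilate derived limits,
see~\cite{BL}.

\subsection{{}}
 The approximation theorem is proved in Section~\ref{triangulated-secn}
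and applied to complexes in Section~\ref{complexes-secn}, which yields
Theorem~\ref{main-rings}(a).
 Parts~(b) and~(c) are proved in Section~\ref{products-secn}.
 Measurable cardinals are used in Section~\ref{measurable-secn}, and
the counterexample is constructed in Section~\ref{counterex-secn}.
 We work in ZFC and state all additional hypotheses explicitly.

\section{Ghosts in Triangulated Categories} \label{triangulated-secn}

 In this section, $\sT$ is a triangulated category with products and
countable coproducts, and $\sA\subset\sT$ is a class of objects closed
under shifts.
 Orthogonal classes are taken with respect to morphisms of all degrees.

 Let $\langle\sA\rangle$ be the smallest strictly full triangulated
subcategory containing $\sA$ and closed under products.
 It is closed under direct summands, since $Z=X\oplus X'$ implies
$Z^\omega\simeq X\oplus Z^\omega$.
 Clearly, $\langle\sA\rangle\subset({}^\perp\sA)^\perp$.

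 A morphism $W\rarrow X$ is an \emph{$\sA$-ghost} if its composition with
every morphism from $X$ to an object of $\sA$ vanishes.
 We call the $\langle\sA\rangle$-ghosts \emph{invisible} morphisms.
 We say that $\sA$ satisfies the \emph{solution set condition} if every
object $W$ has a set of $\sA$-ghosts $W\rarrow W'$ such that any
$\sA$-ghost with the source $W$ factorizes through one of them.

\begin{lem} \label{telescope}
 Let $g_n\colon W_n\rarrow W_{n+1}$, \,$n\ge0$, be\/ $\sA$-ghosts, and
let $X\in({}^\perp\sA)^\perp$.
 If $f_n\colon W_n\rarrow X$ are morphisms with $f_{n+1}g_n=f_n$ for
all~$n$, then $f_0=0$.
\end{lem}

\begin{proof}
 The morphism $f_0$ factorizes through the homotopy colimit $H$, which
is a cone of the endomorphism $1-\mathrm{shift}$ of $\coprod_nW_n$.
 For $A\in\sA$, this endomorphism induces the identity map on
$\prod_n\Hom(W_n,A)$.
 Hence $H\in{}^\perp\sA$.
\end{proof}

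\begin{lem} \label{lifting}
 Let $Y[-1]\overset{\partial}\rarrow X'\overset u\rarrow X\rarrow Y$ be
a distinguished triangle with $Y\in\langle\sA\rangle$.
 Then any invisible morphism $f\colon W\rarrow X$ lifts to an invisible
morphism $W\rarrow X'$.
\end{lem}

\begin{proof}
 The set $L$ of all $f'\colon W\rarrow X'$ with $uf'=f$ is nonempty.
 Suppose that none of its elements is invisible.
 Taking a product indexed by $L$, we obtain a morphism
$g\colon X'\rarrow Z$ with $Z\in\langle\sA\rangle$ such that $gf'\ne0$
for all $f'\in L$.

 Complete $g\partial$ to a triangle
$Y[-1]\rarrow Z\overset v\rarrow Z'\rarrow Y$.
 Then $Z'\in\langle\sA\rangle$, and there is a morphism
$w\colon X\rarrow Z'$ with $wu=vg$.
 For $f'\in L$ we have $vgf'=wf=0$, so $gf'=g\partial h$ for some
$h\colon W\rarrow Y[-1]$.
 Now $f'-\partial h$ belongs to $L$ and is annihilated by~$g$,
a contradiction.
\end{proof}

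\begin{thm} \label{approximation}
 Assume that\/ $\sA$ satisfies the solution set condition.
 Then, for any $X\in({}^\perp\sA)^\perp$ and any set of objects\/
$\sW\subset\sT$, there is a morphism $X'\rarrow X$ with
$X'\in\sW^\perp$ whose cone belongs to $\langle\sA\rangle$.
\end{thm}

\begin{proof}
 Enlarging $\sW$ in countably many steps, we may assume that it is
closed under shifts and contains the targets of a solution set for each
of its objects.

 For every morphism $W\rarrow X$ with $W\in\sW$ that is not invisible,
choose a morphism from $X$ to an object of $\langle\sA\rangle$
witnessing this.
 Together they form a morphism $p\colon X\rarrow Y$ into the product
$Y\in\langle\sA\rangle$.
 A morphism $f\colon W\rarrow X$ with $W\in\sW$ is then invisible if and
only if $pf=0$.
 Let $X_1\rarrow X\rarrow Y\rarrow X_1[1]$ be a distinguished triangle.

 We claim that $\Hom(W,p)$ is injective for all $W\in\sW$.
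 Let $f_0\colon W_0\rarrow X$ satisfy $W_0\in\sW$ and $pf_0=0$.
 By Lemma~\ref{lifting}, $f_0$ lifts to an $\sA$-ghost $W_0\rarrow X_1$.
 This ghost factorizes through an $\sA$-ghost
$g_0\colon W_0\rarrow W_1$ with $W_1\in\sW$.
 The composition $f_1\colon W_1\rarrow X_1\rarrow X$ satisfies
$f_1g_0=f_0$ and $pf_1=0$.
 So the construction can be repeated indefinitely, and $f_0=0$ by
Lemma~\ref{telescope}.

 Thus $X_1\rarrow X$ has a cone in $\langle\sA\rangle$ and is
annihilated by $\Hom(W,{-})$ for all $W\in\sW$.
 Since $X_1\in({}^\perp\sA)^\perp$, we can continue and obtain a tower
$\dotsb\rarrow X_2\rarrow X_1\rarrow X_0=X$ of morphisms with these two
properties.
 Define $X'$ by the triangle
$$
 \textstyle X'\rarrow\prod_nX_n\xrightarrow{\,1-\mathrm{shift}\,}
 \prod_nX_n\rarrow X'[1].
$$
 For $W\in\sW$, the functor $\Hom(W,{-})$ takes $1-\mathrm{shift}$ to
the identity map, so $X'\in\sW^\perp$.
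 The same construction applied to the constant tower produces~$X$.
 The morphism $\prod_nX_n\rarrow\prod_nX$ commutes with
$1-\mathrm{shift}$ and has a cone in $\langle\sA\rangle$.
 The $3\times3$ lemma~\cite[Proposition~1.1.11]{BBD} now provides
a morphism $X'\rarrow X$ with a cone in $\langle\sA\rangle$.
\end{proof}

 The following statement is~\cite[Theorem~1.1(d)]{Pded} without
Vop\v enka's principle.
 It will not be used below.

\begin{cor}
 Let\/ $\C$ be a DG-coalgebra over a field.
 Then the essential image of the right adjoint to the functor\/
$\sD^\co(\C\comodl)\rarrow\sD(\C\comodl)$ is the smallest triangulated
subcategory containing\/ $\C$ and closed under products.
\end{cor}

\begin{proof}
 The category $\sT=\sD^\co(\C\comodl)$ is compactly generated by the set
$\sW$ of finite-dimensional DG-comodules~\cite[Section~5.5]{Pkoszul}.
 Let $\sA$ consist of the shifts of~$\C$.
 As $\Hom_\sT(M,\C)=H^0(M)^*$, the $\sA$-ghosts are the morphisms
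vanishing on cohomology, and the essential image in question is
$({}^\perp\sA)^\perp$.
 Since $\sW^\perp=0$, it suffices to check the solution set condition.

 Complete a ghost $g\colon W\rarrow X$ to a triangle
$Z\rarrow W\rarrow X\rarrow Z[1]$.
 Every homogeneous class $w\in H^*(W)$ comes from $Z$, hence from
a finite-dimensional DG-subcomodule $F_w\subset Z$.
 So $g$ factorizes through the ghost
$W\rarrow\cone(\bigoplus_wF_w\to W)$.
 Up to isomorphism, the ghosts of this form constitute a set.
\end{proof}

\section{Ghosts in Homotopy Categories} \label{complexes-secn}

 From now on, $\sB$ is a locally presentable abelian category with
a projective generator~$P$.
 The coproducts $P^{(J)}$ are called \emph{free} objects.
 The functor $\Gamma=\Hom_\sB(P,{-})$ is exact and faithful, and
preserves products.
 If $P$ is $\lambda$-presentable, it also preserves $\lambda$-directed
colimits.
 Hence products in $\sB$ are exact, while $\lambda$-directed colimits
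are exact and commute with products of fewer than $\lambda$ objects.

 We take $\sT=\Hot(\sB)$ and let $\sA$ be the class of total complexes
of short exact sequences of complexes.
 So $\langle\sA\rangle=\Ac^\ctr(\sB)$.
 By induction on the length, this class contains the total complex of any
finite exact sequence of complexes.

 The forgetful functor from complexes to graded objects has a left
adjoint $E\longmapsto E^+$, with $(E^+)^i=E^i\oplus E^{i-1}$.
 It follows that every complex $X$ fits into an exact sequence
$0\rarrow\Omega\rarrow Q\rarrow X\rarrow0$, where $Q$ is a complex of
free objects.
 Given such a sequence, put
\begin{equation} \label{universal-ghost}
 t_X\colon\widetilde X=\cone(\Omega\to Q)\rarrow X.
\end{equation}
 The cone of $t_X$ is $\Tot(\Omega\to Q\to X)\in\sA$.

 A morphism of complexes is a \emph{strict ghost} if its underlying
graded morphism factorizes through a graded object with free components.
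 For example, $t_X$ is a strict ghost, as it factorizes through
the underlying graded object of~$Q$.
 Part~(a) of the next lemma is standard (cf.~\cite[Section~1.5]{EP}).

\begin{lem} \label{strict-ghosts}
\textup{(a)} A morphism of complexes is an\/ $\sA$-ghost if and only if
it is homotopic to a strict ghost. \par
\textup{(b)} The class\/ $\sA$ satisfies the solution set condition. \par
\textup{(c)} A complex belongs to ${}^\perp\sA$ if and only if it is
homotopy equivalent to a complex of projective objects.
 Hence $({}^\perp\sA)^\perp=\Ac^\bctr(\sB)$.
\end{lem}

\begin{proof}
 Part~(a): an $\sA$-ghost with the target $X$ factorizes through $t_X$
up to homotopy.
 Conversely, let $\phi\colon W\rarrow\Tot(K\to L\to M)$ be a strict ghost
followed by a morphism into an object of~$\sA$.
 The component $W\rarrow M$ of~$\phi$ belongs to the image $I$ of
the map of complexes $\Hom^\bullet(W,L)\rarrow\Hom^\bullet(W,M)$.
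 So $\phi$ is a cocycle in the acyclic subcomplex
$\Tot(\Hom^\bullet(W,K)\to\Hom^\bullet(W,L)\to I)$, and therefore
a coboundary.

 Part~(b): choose a regular cardinal $\lambda$ such that all the terms
of $W$ are $\lambda$-presentable.
 Then any strict ghost $g\colon W\rarrow X$ factorizes through a graded
morphism $W\rarrow E$, where the components of $E$ are free of rank less
than~$\lambda$.
 There is only a set of such morphisms.
 Let $W'$ be the pushout of $W\longleftarrow W^+\rarrow E^+$.
 The morphism $W\rarrow W'$ factorizes through $E$ as a graded morphism,
so it is a strict ghost, and $g$ factorizes through it.

 Part~(c): the ``if'' follows from~(a).
 Let $W\in{}^\perp\sA$.
 By~(a), its identity morphism is homotopic to a strict ghost~$e$.
 So $W$ is homotopy equivalent to the telescope $\cone(1-\pi)$, where
$\pi$ is the endomorphism of $V=W^{(\omega)}$ mapping each summand to
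the next one by~$e$.
 Write $\pi=\beta\alpha$ with graded morphisms $\alpha\colon V\rarrow E$
and $\beta\colon E\rarrow V$, where $E$ has free components.
 Denoting the differential of $V$ by~$d$, we have
$$
 \begin{pmatrix}1&0\\ d&1\end{pmatrix}
 \begin{pmatrix}d&1-\pi\\ 0&-d\end{pmatrix}
 \begin{pmatrix}1&0\\ -d&1\end{pmatrix}=
 \begin{pmatrix}\pi d&1-\pi\\ 0&-\pi d\end{pmatrix}.
$$
 So the telescope is isomorphic to the cone of $1-\beta\alpha$ on
the complex $(V,\pi d)$.

 The map $\delta=\alpha d\beta$ has square zero, and $\alpha$, $\beta$
are morphisms of complexes between $(V,\pi d)$ and $(E,\delta)$.
 They induce morphisms between $\cone(1-\beta\alpha)$ and
$\cone(1-\alpha\beta)$.
 These are mutually inverse up to homotopy, because an endomorphism of
a complex acts null-homotopically on its own cone.
 Finally, $\cone(1-\alpha\beta)$ is a complex of free objects.
\end{proof}

 Combining this lemma with Theorem~\ref{approximation}, we obtain
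the following.

\begin{thm} \label{contra-approximation}
 For any Becker-contraacyclic complex $X$ and any set of complexes\/
$\sW$ in\/ $\sB$, there is a morphism $X'\rarrow X$ with
a Positselski-contraacyclic cone such that $X'\in\sW^\perp$ in\/
$\Hot(\sB)$. \qed
\end{thm}

\begin{cor} \label{small-rings}
 If a ring $R$ has finite left pure global dimension, then\/
$\Ac^\ctr(R\modl)=\Ac^\bctr(R\modl)$.
\end{cor}

\begin{proof}
 Apply Theorem~\ref{contra-approximation} to the set $\sW$ of finitely
presented modules.
 Then the complex $X'$ is pure acyclic.
 Choose pure-projective resolutions of a common finite length $d$ for
its modules of cocycles.
 The horseshoe lemma assembles them into an exact sequence
$0\rarrow Q_d\rarrow\dotsb\rarrow Q_0\rarrow X'\rarrow0$ with
contractible complexes~$Q_p$.
 So $X'$, and hence $X$, is Positselski-contraacyclic.
\end{proof}

 A ring of cardinality at most $\aleph_n$ has pure global dimension at
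most $n+1$ \,\cite{GJ}.
 This proves Theorem~\ref{main-rings}(a).

 We will also need a standard argument of Kaplansky--Eklof type.
 Denote by $\Add(G)$ the class of direct summands of coproducts of copies
of an object~$G$.

\begin{lem} \label{cells}
 Let $\lambda$ be an uncountable regular cardinal and $G\in\sB$ be
a $\lambda$-presentable object.
 Suppose that a complex $X$ is right orthogonal in\/ $\Hot(\sB)$ to all
complexes whose terms are coproducts of fewer than $\lambda$ copies
of~$G$.
 Then $X$ is right orthogonal to all complexes with terms in\/
$\Add(G)$.
\end{lem}

\begin{proof}
 Let $f\colon Q\rarrow X$ be a morphism with $Q^i\in\Add(G)$.
 Adding a complex with zero differential to $Q$, we may assume that
$Q^i=G^{(J_i)}$.
 Call a subset $S\subset J=\coprod_iJ_i$ \emph{closed} if the summands
indexed by $S$ form a subcomplex~$Q_S$.
 Unions of closed subsets are closed, and every element of $J$ lies in
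a closed subset of cardinality less than~$\lambda$.

 By Zorn's lemma, there is a maximal pair consisting of a closed subset
$S$ and a null-homotopy $h$ of $f|_{Q_S}$.
 Let $S'$ be closed with $|S'|<\lambda$, and extend $h$ by zero to
$Q_{S\cup S'}$.
 Then $f-dh-hd$ factorizes through $Q_{S\cup S'}/Q_S$, where it is
null-homotopic by assumption.
 So $h$ extends to a null-homotopy on $Q_{S\cup S'}$.
 Hence $S'\subset S$, and it follows that $S=J$.
\end{proof}

\section{Countable Products of Free Objects} \label{products-secn}

 We begin with combinatorics.
 Write $[A]$ for the set of all at most countable subsets of a set~$A$.
 A family $\X$ of countable sets is \emph{$m$-tame} if, for every
countable set~$a$, there is a subfamily $\X'\subset\X$ of cardinality at
most $\aleph_m$ such that each $a\cap b$, \,$b\in\X$, is contained in
a member of~$\X'$.
 This property depends only on the closure of $\X$ under subsets.
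 The families $[A]$ are $m$-tame, and so is any union of at most
$\aleph_m$ families that are $m$-tame.

 An \emph{$m$-good sequence} for a set $J$ is a well-ordered sequence
$(a_\xi)$ that is cofinal in $[J]$ under inclusion and all of whose
proper initial segments are $m$-tame.

\begin{lem} \label{good-sequences}
\textup{(a)} If\/ $2^{\aleph_0}=\aleph_m$, then every set has
an $m$-good sequence. \par
\textup{(b)} If condition\/~\textup{(c)} of
Theorem~\textup{\ref{main-rings}} holds, then every set has a\/ $3$-good
sequence.
\end{lem}

\begin{proof}
 In part~(a), every family of countable sets is $m$-tame.

 In part~(b), we omit the prefix~$3$ and argue by induction on
$\mu=|J|$.
 The countable case is trivial, so let $J=\mu$ be uncountable.
 It suffices to find a well-ordered sequence of subsets $A_i\subset\mu$
such that $|A_i|<\mu$, \ $\bigcup_i[A_i]=[\mu]$, and
$\bigcup_{j<i}[A_j]$ is tame for every~$i$.
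 Then the concatenation of good sequences for the sets $A_i$ is a good
sequence for~$\mu$.

 If $\cf\mu>\omega$, take $A_i=i$ for $i<\mu$.
 The family $\bigcup_{j<i}[j]$ equals $[i]$ if $\cf i>\omega$, and is
a countable union of families $[j]$ otherwise.

 Now let $\mu=\sup_n\mu_n$, where $\omega_3\le\mu_0<\mu_1<\dotsb$ are
cardinals.
 Let $(b_\xi)_{\xi<\mu^+}$ be cofinal in~$[\mu]$.
 Write each ordinal $\xi<\mu^+$ as an increasing union of sets
$Z_{\xi,n}$ with $|Z_{\xi,n}|\le\mu_n$, in such a way that $Z_{\xi,0}$
contains a club in~$\xi$ whenever $\cf\xi=\omega_3$.
 Define recursively
$$
 \textstyle A_{\xi,n}=b_\xi\cup\bigcup_{\eta\in Z_{\xi,n}}A_{\eta,n}.
$$
 These sets increase with~$n$, and $|A_{\xi,n}|\le\mu_n$.
 We order them lexicographically.

 Say that $\sigma<\mu^+$ \emph{dominates} a set $C\subset\mu^+$ if there
is $n_0$ such that $A_{\eta,n}\subset A_{\sigma,n}$ for all $\eta\in C$
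and $n\ge n_0$.
 Any $\sigma$ dominates $\{\eta\}$ for $\eta\le\sigma$.
 Hence a set dominated by~$\sigma$ is dominated by all larger ordinals,
and the tame families $\X_\xi=\bigcup_n[A_{\xi,n}]$ increase with~$\xi$.
 Every $\sigma$ of cofinality $\omega_3$ dominates a club in~$\sigma$.

 It remains to show that $\bigcup_{\xi<\delta}\X_\xi$ is tame for all
$\delta<\mu^+$.
 This is clear if $\cf\delta\le\omega_3$.
 If $\cf\delta>\omega_3$, we will show that, for every countable
set~$a$, the families $\X_\xi\cap[a]$, \,$\xi<\delta$, are eventually
constant.

 By Shelah's club guessing theorem~\cite[Section~2]{AM}, there are
subsets $C_\alpha\subset\omega_3$, \,$\alpha<\omega_3$, of order type
$\omega_1$ such that every club in $\omega_3$ contains one of them.
 Suppose that the families $\X_\xi\cap[a]$ are not eventually constant.
 Then we can choose a continuous increasing sequence
$(\xi_i)_{i<\omega_3}$ in~$\delta$ such that, for every~$i$,
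\begin{enumerate}
\item $\X_{\xi_i}\cap[a]\ne\X_{\xi_{i+1}}\cap[a]$;
\item for every~$\alpha$, if the set
$\{\xi_j\mid j\in C_\alpha,\ j\le i\}$ is dominated by some ordinal
below~$\delta$, then it is dominated by~$\xi_{i+1}$.
\end{enumerate}
 The ordinal $\sigma=\sup_i\xi_i<\delta$ dominates a club in~$\sigma$,
so it dominates $\{\xi_j\mid j\in C_\alpha\}$ for some~$\alpha$.
 By~(2), whenever $l$ is a successor element of $C_\alpha$, the ordinal
$\xi_l$ dominates $\{\xi_j\mid j\in C_\alpha,\ j<l\}$.
 The same $n_0$ works for an uncountable set $D$ of such~$l$.
 So, for each $n\ge n_0$, the sets $a\cap A_{\xi_l,n}$, \,$l\in D$, form
an increasing chain of length $\omega_1$ in the countable set~$a$.
 These countably many chains are constant from some common point on.
 Hence so are the families $\X_{\xi_l}\cap[a]$, \,$l\in D$,
contradicting~(1).
\end{proof}

 Let $\Lambda=\Z[\omega^\omega]$ be the ring of the monoid of all maps
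$\omega\rarrow\omega$.
 For any set $J$, the free abelian group $\Z[J^\omega]$ is a right
$\Lambda$-module by precomposition.
 It is projective if $J$ is nonempty and countable, since then $J$ is
a retract of~$\omega$.

\begin{lem} \label{finite-dimension}
 If a nonempty set $J$ has an $m$-good sequence, then
the $\Lambda$-module\/ $\Z[J^\omega]$ has projective dimension at most
$m+2$.
\end{lem}

\begin{proof}
 Adjoin a fixed element $0\in J$ to all the terms $a_\xi$ of
the sequence; it remains $m$-good.
 The submodules $F_\xi=\sum_{\eta<\xi}\Z[a_\eta^\omega]$ form
a continuous exhaustive filtration of $\Z[J^\omega]$.
 We have $F_{\xi+1}/F_\xi=\Z[a_\xi^\omega]/N$, where $N$ is the sum of
the submodules $\Z[c^\omega]$ with $c=a_\xi\cap a_\eta$, \,$\eta<\xi$.
 By tameness, at most $\aleph_m$ of these submodules suffice.

 The retractions of $a_\xi$ onto the subsets $c$ that send
$a_\xi\setminus c$ to~$0$ commute with each other.
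 So the submodules $\Z[c^\omega]$ are the images of commuting idempotent
endomorphisms of $\Z[a_\xi^\omega]$, and their finite sums are
projective.
 Thus $N$ is a directed union of at most $\aleph_m$ projective modules.
 Any such union has projective dimension at most $m+1$ \,\cite{Oso}.
 Hence each $F_{\xi+1}/F_\xi$ has projective dimension at most $m+2$,
and so does $\Z[J^\omega]$ by Auslander's lemma.
\end{proof}

 The \emph{bar complex} of a diagram $(D_s)$ indexed by a poset $S$ has
the terms $\Br_n(D)=\coprod_{s_0\le\dotsb\le s_n}D_{s_0}$ and is
augmented over $\varinjlim D_s$.
 If $S$ is directed, the augmented complex is the colimit over $t\in S$
of the contractible augmented bar complexes of the posets
$\{s\mid s\le t\}$.
 So it is exact whenever colimits over $S$ are exact.

\begin{prop} \label{resolution}
 Assume that $P$ is\/ $\aleph_1$-presentable and that
the $\Lambda$-module\/ $\Z[J^\omega]$ has finite projective dimension
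for every set~$J$.
 Put $G=(P^{(\omega)})^\omega$.
 Then, for every complex $X$ in\/ $\sB$, there is a morphism $Q\rarrow X$
with a Positselski-contraacyclic cone such that all the terms of $Q$
belong to\/ $\Add(G)$.
\end{prop}

\begin{proof}
 Choose an exact sequence of complexes
$\dotsb\rarrow Q_1\rarrow Q_0\rarrow X\rarrow0$ with all $Q_p^i$ free.
 We may assume that $Q_p^i=P^{(J)}$ for one and the same infinite
set~$J$.
 To arrange this, let $Z$ be the complex with zero differential and all
terms $P^{(J)}$, with $J$ large.
 Then add to $Q_\bullet$ the exact sequence
$\dotsb\rarrow Z\overset0\rarrow Z\overset1\rarrow Z\rarrow0$.

 Let $W$ be the total complex of $Q_\bullet$ formed by taking products
along the diagonals.
 The cone $C$ of $W\rarrow X$ is Positselski-contraacyclic.
 Indeed, $C=\varprojlim_nC_n$, where $C_n$ is the total complex of
the finite exact sequence
$$
 0\rarrow\operatorname{coker}(Q_{n+1}\to Q_n)\rarrow Q_{n-1}\rarrow
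 \dotsb\rarrow Q_0\rarrow X\rarrow0.
$$
 The transition morphisms are epimorphisms, so the sequence
$0\rarrow C\rarrow\prod_nC_n\rarrow\prod_nC_n\rarrow0$ is exact, as one
checks by applying~$\Gamma$.

 Consider the functor $\Theta(a)=(P^{(a)})^\omega$ from sets to~$\sB$.
 It preserves $\aleph_1$-directed colimits, $\Theta(\omega)=G$, and
$W^i=\Theta(J)$ for all~$i$.
 Let $S$ be the poset of countably infinite subsets $a\subset J$ for
which the objects $P^{(a)}\subset Q_p^i$ form a subbicomplex.
 Since $P$ is $\aleph_1$-presentable, $S$ is cofinal in $[J]$, hence
$\aleph_1$-directed.
 So $W=\varinjlim_{a\in S}W_a$, where $W_a\subset W$ is a subcomplex
with all the terms equal to~$\Theta(a)$.
 Let $B_n=\Br_n(a\mapsto W_a)$.
 Then $\dotsb\rarrow B_1\rarrow B_0\rarrow W\rarrow0$ is an exact
sequence of complexes.

 Similarly, $L_\bullet=\Br_\bullet(a\mapsto\Z[a^\omega])$ is a free
resolution of the $\Lambda$-module $\Z[J^\omega]$.
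 Choose $d\ge1$ such that $L'=\operatorname{coker}(L_{d+1}\to L_d)$ is
projective.
 The action of $\Lambda$ on $G=\Theta(\omega)$ defines
a colimit-preserving functor ${-}\otimes_\Lambda G$ from right
$\Lambda$-modules to~$\sB$.
 The natural morphism $\Z[a^\omega]\otimes_\Lambda G\rarrow\Theta(a)$ is
an isomorphism for $a=\omega$, hence for all $a\in S$.
 Therefore, $B_\bullet^i\simeq L_\bullet\otimes_\Lambda G$ for every~$i$.

 It follows that the complex $B'=\operatorname{coker}(B_{d+1}\to B_d)$
has the terms $L'\otimes_\Lambda G\in\Add(G)$.
 The sequence
$$
 0\rarrow B'\rarrow B_{d-1}\rarrow\dotsb\rarrow B_0\rarrow W\rarrow0
$$
is exact, so we can take $Q=\Tot(B'\to B_{d-1}\to\dotsb\to B_0)$.
\end{proof}

 The next theorem contains Theorem~\ref{main-rings}(b--c).

\begin{thm} \label{countably-presentable}
 Assume condition\/~\textup{(b)} or\/~\textup{(c)} of
Theorem~\textup{\ref{main-rings}}.
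 If\/ $\sB$ has an\/ $\aleph_1$-presentable projective generator, then\/
$\Ac^\ctr(\sB)=\Ac^\bctr(\sB)$.
\end{thm}

\begin{proof}
 Let $X$ be a Becker-contraacyclic complex, and let $G$ be as above.
 By Theorem~\ref{contra-approximation} and Lemma~\ref{cells}, there is
a morphism $X'\rarrow X$ with a Positselski-contraacyclic cone such that
$X'$ is right orthogonal to all complexes with terms in $\Add(G)$.
 By Lemmas~\ref{good-sequences} and~\ref{finite-dimension},
Proposition~\ref{resolution} applies to~$X'$.
 The resulting morphism $Q\rarrow X'$ must be homotopic to zero.
 So $X'$ is a direct summand of its Positselski-contraacyclic cone.
 Thus $X'$ and $X$ are Positselski-contraacyclic.
\end{proof}

\section{Measurable Cardinals} \label{measurable-secn}

 Let $P$ be $\lambda$-presentable.
 Let $\mu$ be a measurable cardinal greater than $\lambda$ and
$|\Gamma(P^{(\lambda)})|$, and let $U$ be a nonprincipal $\mu$-complete
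ultrafilter on~$\mu$.
 The \emph{ultraproduct} of a family $(A_\beta)_{\beta<\mu}$ in $\sB$ is
$$
 \textstyle\prod_UA_\beta=\varinjlim_{I\in U}\prod_{\beta\in I}A_\beta.
$$
 This colimit is $\mu$-directed, so $\Gamma$ takes it to the usual
ultraproduct.
 Being an additive functor, the ultraproduct acts on complexes and
preserves cones and homotopies.

 Call an object $A$ \emph{small} if $|\Gamma(A)|<\mu$, and call a complex
small if its terms are.

\begin{lem} \label{ultraproducts}
\textup{(a)} Free objects of rank less than~$\mu$ are small.
 There are at most $\mu$ isomorphism classes of morphisms between small
complexes. \par
\textup{(b)} The diagonal morphism $A\rarrow\prod_UA$ is an isomorphism
for any small object~$A$. \par
\textup{(c)} Ultraproducts of free objects are free.
\end{lem}

\begin{proof}
 Every element of $\Gamma(P^{(J)})$ has the form $\iota_*(u)$, where
$s<\lambda$ is a cardinal, $\iota\colon s\rarrow J$ is an injection, and
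$u\in\Gamma(P^{(s)})$.
 There are fewer than $\mu$ pairs $(s,u)$.

 Part~(a): the first assertion follows, since $\mu$ is inaccessible.
 Hence every small object is the cokernel of a morphism between free
objects of rank less than~$\mu$.
 As $\Gamma$ is faithful, there are fewer than $\mu$ morphisms between
any two small objects.
 This implies the second assertion.

 Part~(b) holds because $U$ is $\mu$-complete.

 Part~(c): put $J=\prod_UJ_\beta$ and consider the natural morphism
$P^{(J)}\rarrow\prod_UP^{(J_\beta)}$.
 If $\iota\colon s\rarrow J$ is represented by maps
$\iota_\beta\colon s\rarrow J_\beta$, then this morphism takes
$\iota_*(u)$ to the class of $(\iota_{\beta*}(u))_\beta$.
 It is surjective on $\Gamma$, since any family of pairs
$(s_\beta,u_\beta)$ is constant on a set from~$U$.
 It is injective on $\Gamma$, since injectivity of~$\iota$ implies that
of $\iota_\beta$, and hence of $\iota_{\beta*}$, on a set from~$U$.
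\end{proof}

\begin{thm} \label{measurable}
 Every small Becker-contraacyclic complex $X$ is
Positselski-contraacyclic.
\end{thm}

\begin{proof}
 Let $X\rarrow Y_i$, \,$i<\mu$, list up to isomorphism all the morphisms
from $X$ to small Positselski-contraacyclic complexes.
 For $\beta\le\mu$, put
$$
 \textstyle Z_\beta=\prod_{i<\beta}Y_i \quad\text{and}\quad
 F_\beta=\cone(X\to Z_\beta)[-1].
$$
 Let $f_\beta\colon F_\beta\rarrow X$ be the projection.
 It suffices to show that $f_\mu$ is homotopic to zero, for then $X$ is
a direct summand of $Z_\mu$ in $\Hot(\sB)$.

 For $\beta<\mu$, the complex $F_\beta$ is small.
 So we can choose the strict ghost
$t_\beta\colon\widetilde F_\beta\rarrow F_\beta$
of~\eqref{universal-ghost} with $\widetilde F_\beta$ small.
 The cone of $f_\beta t_\beta$ is then small and
Positselski-contraacyclic.
 The morphism from $X$ to this cone occurs in our list, so its
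composition with $f_\mu$ is homotopic to zero.
 Hence there is a morphism
$g_\beta\colon F_\mu\rarrow\widetilde F_\beta$ such that
$f_\beta t_\beta g_\beta$ is homotopic to~$f_\mu$.

 For each $i$, the projections $Z_\beta\rarrow Y_i$, defined for
$\beta>i$, induce a morphism $\prod_UZ_\beta\rarrow\prod_UY_i\simeq Y_i$.
 We obtain a morphism $\prod_UZ_\beta\rarrow Z_\mu$ compatible with
the isomorphism $\prod_UX\simeq X$.
 It induces a morphism $r\colon\prod_UF_\beta\rarrow F_\mu$ with
$f_\mu r=\prod_Uf_\beta$.
 Let $e$ be the composition
$$
 \textstyle F_\mu\xrightarrow{\,(g_\beta)\,}\prod_U\widetilde F_\beta
 \xrightarrow{\,(t_\beta)\,}\prod_UF_\beta\overset r\rarrow F_\mu.
$$
 Taking the ultraproduct of the homotopies, we see that $f_\mu e$ is
homotopic to~$f_\mu$.
 By Lemma~\ref{ultraproducts}(c), $e$ is a strict ghost.
 Lemma~\ref{telescope}, applied to the sequence $e$, $e$,~\dots, shows
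that $f_\mu=0$ in $\Hot(\sB)$.
\end{proof}

 Given a proper class of measurable cardinals, any complex is small for
a suitable~$\mu$.
 This proves Theorems~\ref{main-categories}(a) and~\ref{main-rings}(d).

\section{A Counterexample} \label{counterex-secn}

 In this section we assume that there is an $\omega_1$-strongly compact
cardinal~$\kappa$ and that the measurable cardinals form a set.
 Any cardinal above $\kappa$ is again $\omega_1$-strongly compact, so we
may take $\kappa$ regular and uncountable.
 Fix a cardinal $\theta\ge\kappa$ such that $\theta^\kappa=\theta$ and no
cardinal above $\theta$ is measurable.
 Put $k=\mathbb F_2$.

 We start with a lemma on derived limits.
 Let $S$ be a $\kappa$-directed poset.
 The sets $\{t\mid t\ge s\}$ generate a $\kappa$-complete filter on $S$,
which we extend to a countably complete ultrafilter~$U$.
 For an inverse system $(M_s)_{s\in S}$, denote by $(M_s^U)$ its termwise
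ultrapower.
 For a pointed set $A$, put $\tilde k[A]=k[A]/k[*]$.

\begin{lem} \label{derived-limits}
\textup{(a)} For any inverse system of vector spaces, the diagonal map\/
$\varprojlim^pM_s\rarrow\varprojlim^pM_s^U$ vanishes for $p>0$. \par
\textup{(b)} For any inverse system of pointed sets, one has\/
$\varprojlim\tilde k[A_s]=\tilde k[\varprojlim A_s]$, and\/
$\varprojlim^p\tilde k[A_s]=0$ for $p>0$.
\end{lem}

\begin{proof}
 Part~(a): derived limits are computed by the complex with the terms
$C^p(S,M)=\prod_{s_0\le\dotsb\le s_p}M_{s_0}$.
 Given a cocycle~$c$, let $b(s_0,\dotsc,s_{p-1})\in M_{s_0}^U$ be
the class of the function $t\longmapsto c(s_0,\dotsc,s_{p-1},t)$.
 The cocycle equation at $(s_0,\dotsc,s_p,t)$ says that the image of~$c$
is $\pm db$.

 Part~(b): for a compatible family $(x_s)$, the size of the support
of~$x_s$ is nondecreasing in~$s$.
 As $S$ is countably directed, this size is constant above some~$s_0$.
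 There, the transition maps are bijections between the supports, so
$(x_s)$ is a finite sum of elements of $\varprojlim A_s$.
 Finitely many distinct elements of $\varprojlim A_s$ are distinct in
some~$A_s$.
 This proves the first assertion.

 Countable completeness of $U$ gives $\tilde k[A_s]^U=\tilde k[A_s^U]$.
 Let $B_s$ be obtained from $A_s^U$ by collapsing $A_s$ to the base
point.
 We have an exact sequence of inverse systems
$$
 0\rarrow\tilde k[A_s]\rarrow\tilde k[A_s^U]\rarrow\tilde k[B_s]\rarrow0.
$$
 By~(a), the connecting map
$\varprojlim^{p-1}\tilde k[B_s]\rarrow\varprojlim^p\tilde k[A_s]$ is
surjective for $p>0$.

 Any element of $\varprojlim B_s$ other than the base point has its
components in $A_s^U\setminus A_s$ for all $s$ above some~$s_0$.
 So it lifts to $\varprojlim A_s^U$.
 By the first assertion, the connecting map therefore vanishes for $p=1$.
 This proves the case $p=1$ for all systems of pointed sets, and
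the general case follows by induction on~$p$.
\end{proof}

 Now we define the category.
 Let $\sK$ be the category of $k$-vector spaces of cardinality at
most~$\theta$.
 Let $\sB$ be the category of functors from $\sK$ to $k$-vector spaces
that preserve products of fewer than $\kappa$ objects.
 Kernels, cokernels, products, and $\kappa$-directed colimits in $\sB$
are computed pointwise.
 So $\sB$ is abelian; it is locally presentable as the category of models
of a limit sketch~\cite[Chapter~1]{AR}.

 Every vector space $W$, of any cardinality, defines an object
$h_W=\Hom_k(W,{-})|_\sK$ of~$\sB$.
 For $W\in\sK$, one has $\Hom_\sB(h_W,N)=N(W)$.
 Put $V=k^{(\theta)}$.
 Every object of $\sK$ is a direct summand of $V$, so $P=h_V$ is
a $\kappa$-presentable projective generator.
 For $|s|<\kappa$, one has $P^{(s)}=h_{V^s}$.

 Put $Y=h_k$, and let $\sF\subset\sB$ be the class of all objects $N$
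with $\Ext^p_\sB(N,Y)=0$ for $p>0$.

\begin{lem} \label{ext-of-colimit}
 Let $N=\varinjlim_{s\in S}N_s$ be a $\kappa$-directed colimit of objects
$N_s\in\sF$.
 Then $\Ext^p_\sB(N,Y)\simeq\varprojlim^p\Hom_\sB(N_s,Y)$ for all
$p\ge0$.
\end{lem}

\begin{proof}
 Iterating the natural epimorphism $P^{(\Gamma(N))}\rarrow N$ on kernels,
we obtain a functorial resolution $R_q(N)=P^{(J_q(N))}$.
 The set-valued functors $J_q$ preserve $\kappa$-directed colimits.
 Consider the first-quadrant bicomplex $C^p(S,\Hom_\sB(R_q(N_s),Y))$.

 For fixed~$p$, its cohomology is $C^p(S,\Hom_\sB(N_s,Y))$, placed in
degree $q=0$.
 For fixed~$q$, it is obtained by applying $\Hom_k({-},V)$ to the bar
complex of the diagram $k[J_q(N_s)]$.
 So its cohomology is $\Hom_\sB(R_q(N),Y)$, placed in degree $p=0$.
 Comparing the two computations gives the result.
\end{proof}

 The next proposition is the derived \L o\'s theorem mentioned in
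the introduction.

\begin{prop} \label{slender}
\textup{(a)} For any vector space $W$, one has $h_W\in\sF$, and
the evaluation map $W\rarrow\Hom_\sB(h_W,Y)$ is an isomorphism. \par
\textup{(b)} For any family of objects $(N_i)_{i\in I}$ in\/ $\sB$ and
any $p\ge0$, the natural map
$$
 \textstyle\bigoplus_i\Ext^p_\sB(N_i,Y)\rarrow
 \Ext^p_\sB\bigl(\prod_iN_i,\,Y\bigr)
$$
is an isomorphism.
 In particular, $\sF$ is closed under products.
\end{prop}

\begin{proof}
 Part~(a): let $E$ be a basis of~$W$.
 The partitions $\pi$ of $E$ into at most $\theta$ parts form
a $\kappa$-directed poset under refinement.
 Any map from $E$ to an object of $\sK$ factorizes through some $E/\pi$,
so $h_W=\varinjlim_\pi h_{k[E/\pi]}$.
 By Lemmas~\ref{ext-of-colimit} and~\ref{derived-limits}(b), we have
$h_W\in\sF$ and $\Hom_\sB(h_W,Y)=k[\varprojlim_\pi E/\pi]$.
 The elements of $\varprojlim_\pi E/\pi$ are the $\theta^+$-complete
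ultrafilters on~$E$.
 They are all principal, since there is no measurable cardinal
above~$\theta$ \,\cite[Chapter~10]{Jech}.

 Part~(b): assume first that $N_i=P^{(J_i)}$.
 Let $S$ be the $\kappa$-directed poset of families $s=(s_i)$ of subsets
$s_i\subset J_i$ with $|s_i|<\kappa$.
 Then
$$
 \textstyle\prod_iN_i=\varinjlim_{s\in S}\prod_iP^{(s_i)}=
 \varinjlim_{s\in S}h_{W_s},
 \quad\text{where }\,W_s=\bigoplus_iV^{s_i}.
$$
 By~(a) and Lemma~\ref{ext-of-colimit}, we get
$\Ext^p_\sB(\prod_iN_i,Y)=\varprojlim^pW_s$, the transition maps being
the coordinate projections.

 An element of $\varprojlim W_s$ is an element of $\prod_iV^{J_i}$ whose
restriction to each $s$ has finitely many nonzero components.
 We may choose each $s_i$ to contain a nonzero coordinate whenever there
is one.
 Hence $\varprojlim W_s=\bigoplus_iV^{J_i}=\bigoplus_i\Hom_\sB(N_i,Y)$.

 For $p>0$, choose a linear retraction $V^U\rarrow V$.
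 Applying it in every coordinate, we obtain maps
$W_s^U\rarrow\prod_iV^{s_i}$ compatible with the projections.
 They take values in~$W_s$.
 Indeed, given a function $t\longmapsto w_t\in W_s$, countable
completeness provides an integer $n$ such that $U$-almost all $w_t$ have
at most $n$ nonzero components.
 So at most $n$ components are nonzero for $U$-almost all~$t$.
 Thus the inverse system $(W_s)$ is a retract of $(W_s^U)$, and
$\varprojlim^pW_s=0$ by Lemma~\ref{derived-limits}(a).

 In general, choose free resolutions $R_{i,\bullet}\rarrow N_i$.
 By the case already treated, $\prod_iR_{i,\bullet}$ is a resolution of
$\prod_iN_i$ by objects of $\sF$, and
$\Hom_\sB(\prod_iR_{i,\bullet},Y)=\bigoplus_i\Hom_\sB(R_{i,\bullet},Y)$.
 It remains to pass to cohomology.
\end{proof}

\begin{lem} \label{invariant}
 If $X$ is a Positselski-contraacyclic complex in\/ $\sB$ with terms
in\/ $\sF$, then the complex $\Hom_\sB(X,Y)$ is acyclic.
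\end{lem}

\begin{proof}
 Let $\sN\subset\Hot(\sF)$ consist of the complexes $A$ for which
$\Hom_\sB(A,Y)$ is acyclic.
 This is a triangulated subcategory, closed under products by
Proposition~\ref{slender}(b).
 Let $\sG\subset\Hot(\sB)$ consist of the complexes $Z$ such that every
morphism $F\rarrow Z$ with $F\in\Hot(\sF)$ factorizes through an object
of~$\sN$.
 Equivalently, every such morphism is annihilated by a morphism
$F'\rarrow F$ in $\Hot(\sF)$ with a cone in~$\sN$.

 The first description shows that $\sG$ is closed under shifts and
products.
 The second one shows that it is closed under extensions.
 Indeed, let $Z'\rarrow Z\rarrow Z''\rarrow Z'[1]$ be a triangle with
$Z'$, $Z''\in\sG$, and let $F\rarrow Z$ be given.
 Annihilate $F\rarrow Z''$ by $F'\rarrow F$, lift $F'\rarrow Z$ to
$F'\rarrow Z'$, and annihilate the lift by $F''\rarrow F'$.
 The cone of $F''\rarrow F$ belongs to $\sN$ by the octahedral axiom.

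 For $F\in\Hot(\sF)$, consider the sequence
$0\rarrow\Omega\rarrow Q\rarrow F\rarrow0$ defining the morphism $t_F$
of~\eqref{universal-ghost}.
 It consists of complexes with terms in $\sF$ and stays exact under
$\Hom_\sB({-},Y)$.
 So $t_F$ is an $\sA$-ghost in $\Hot(\sF)$ with a cone in~$\sN$.
 Hence $\sA\subset\sG$, and therefore $\Ac^\ctr(\sB)\subset\sG$.
 In particular, the identity morphism of $X$ factorizes through an object
of~$\sN$.
\end{proof}

\begin{thm} \label{counterexample}
 There is a Becker-contraacyclic complex in\/ $\sB$ that is not
Positselski-contraacyclic.
\end{thm}

\begin{proof}
 For $\xi<\kappa$, put $Z_\xi=\{\eta\mid\xi\le\eta<\kappa\}$.
 Consider the complex of vector spaces
$$
 \dotsb\rarrow k[Z_\xi^2]\rarrow k[Z_\xi]\rarrow k\rarrow0,
$$
whose differential is the alternating sum of the maps omitting one
coordinate.
 It is contractible, since $Z_\xi$ is nonempty.
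 Applying $W\longmapsto h_W$, we obtain a contractible complex $X_\xi$
in $\sB$ with the terms $X_\xi^n=h_{k[Z_\xi^n]}$, \,$n\ge0$.
 The inclusions between the sets $Z_\xi$ make these complexes into
a direct system.
 Put $X=\varinjlim_{\xi<\kappa}X_\xi$.

 Since $\kappa$ is regular and uncountable, every morphism to $X$ from
a complex of free objects of rank less than~$\kappa$ factorizes through
some~$X_\xi$.
 By Lemma~\ref{cells}, the complex $X$ is Becker-contraacyclic.

 On the other hand, $X^0=Y$ is projective and $\Hom_\sB(X^0,Y)=k$.
 For $n\ge1$, we have $\bigcap_\xi Z_\xi^n=\varnothing$.
 So Lemmas~\ref{ext-of-colimit} and~\ref{derived-limits}(b) give
$$
 \Ext^p_\sB(X^n,Y)=\varprojlim\nolimits^p k[Z_\xi^n]=0
 \quad\text{for all $p\ge0$.}
$$
 Thus $X$ has its terms in $\sF$, and $\Hom_\sB(X,Y)$ is the one-term
complex~$k$.
 By Lemma~\ref{invariant}, $X$ is not Positselski-contraacyclic.
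\end{proof}

 This proves Theorem~\ref{main-categories}(b).
 To deduce part~(c), let $\kappa$ be supercompact.
 Then $\kappa$ is an inaccessible limit of measurable
cardinals~\cite[Chapter~20]{Jech}.
 So the rank segment $V_\kappa$ is a model of ZFC in which
\eqref{comparison} is always an equivalence.
 On the other hand, cut the universe at the first inaccessible cardinal
above~$\kappa$, if there is one.
 In the resulting model, $\kappa$ is strongly compact and is the largest
measurable cardinal, so Theorem~\ref{counterexample} applies.

\end{document}
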